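\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\be}{\mathbf e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent{\LARGE\bf
Undecidability of Symmetry Integrability\\ and Equivalence in Classes\\ of Nonlinear Schr\"odinger Systems
\par}

{\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
The classification of generalized symmetries is shown to be algorithmically unsolvable,
already for $(1+1)$-dimensional second-order systems of Schr\"odinger or parabolic type
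with constant rational coefficients and quadratic nonlinearities.
From an arbitrary program we construct such a system that has an infinite commutative
hierarchy of symmetries if the program halts, and no symmetry of order greater than two otherwise.
Undecidability persists in one fixed class whose only arbitrary element is a constant.
We also prove that no algorithm decides whether two such systems are related by an invertible
differential substitution of the dependent variables, or whether a Hamiltonian system with cubic
density has a higher conservation law.
}\par\vspace{2mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Symmetry is a standard criterion for finding the solvable members of a family of differential equations.
Popovych, Kunzinger and Eshraghi~\cite{PKE} organized this selection around two tasks:
classifying the symmetries of the equations in a class, and describing the admissible transformations between them.
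They completed both tasks for point transformations in classes of nonlinear Schr\"odinger equations,
and named generalized symmetries and conservation laws among the further objects to be classified.
They also remarked informally, with regard to complete point symmetry groups,
that classification leads to functional equations which cannot be solved in general.

For Lie symmetries there is no obstacle of principle.
The determining equations form a finite linear system, and differential elimination splits a class
with polynomial data into finitely many cases~\cite{LisleReid,Reid}.
Generalized symmetries, whose existence is one of the accepted definitions of integrability~\cite{Fokas,MSY},
have no a priori bound on their order. The same is true of differential substitutions.
Two basic problems therefore remain.
\emph{Given a system of evolution equations, decide whether it has a higher symmetry, or an infinite hierarchy of them.
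Given two systems, decide whether an invertible differential substitution maps one to the other.}

We prove that neither problem can be solved by an algorithm.
This holds in one space dimension, for the systems
\begin{equation}\label{EqSch}
i\psi_t+G\psi_{xx}+F(\psi,\psi_x)=0,\qquad \psi=(\psi^1,\dots,\psi^N),
\end{equation}
where $G$ is a constant matrix with positive eigenvalues and $F$ is a polynomial of degree at most two.
These are vector analogues of the equations studied in~\cite{PKE}.
It also holds for the real parabolic systems $\psi_t=G\psi_{xx}+F$.
Symmetries and substitutions may be arbitrary smooth locally defined functions depending explicitly on $t$ and~$x$.

The mechanism is as follows.
The linear part of a symmetry is described by polynomials in the wave number,
and each resonance of the system imposes a linear functional equation on these polynomials.
We show that a second-order system can have resonances in which one wave number is a power of another.
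The resulting equations relate $X(z)$ to $X(z^p)$.
They can then simulate a computation whose registers are stored in the prime factorization of the exponent of~$z$.
A polynomial solution is the record of a computation that stops.

Section~\ref{SecProblems} contains the definitions and the main theorems, and Section~\ref{SecKnown} reviews earlier work.
Programs are translated into functional equations in Section~\ref{SecMachines}
and into differential equations in Section~\ref{SecCascades}.
We classify the symmetries of the resulting systems in Section~\ref{SecSymmetries}
and treat substitutions in Section~\ref{SecSubstitutions}.
Section~\ref{SecApplications} gives consequences for integrability tests and conservation laws.

\section{Classification problems for evolution systems}\label{SecProblems}

\subsection{Symmetries and admissible substitutions}

Let $\mathscr Q$ be the class of systems
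\begin{equation}\label{EqClass}
\psi_t=\varepsilon K,\qquad K=G\psi_{xx}+F(\psi,\psi_x),
\end{equation}
with $G$ and $F$ as above.
In the \emph{Schr\"odinger case} $\varepsilon=i$ and $\psi$ is complex.
In the \emph{parabolic case} $\varepsilon=1$, and $\psi$ and the coefficients are real.

A \emph{differential function} is a smooth function of $t$, $x$ and finitely many $x$-derivatives of $\psi$
(and of $\psi^*$ in the Schr\"odinger case), defined on some convex open set.
Its order is that of the highest derivative on which it depends.
We write $D_x$ and $D_t$ for the total derivatives on~\eqref{EqClass}, and $K_*$ for the Fr\'echet derivative of~$K$.
The \emph{symbol} of a linear differential operator is obtained by replacing $\p_x$ with~$k$.

\begin{definition}
A \emph{symmetry} of~\eqref{EqClass} is a tuple $Q$ of differential functions such that $D_tQ=\varepsilon K_*Q$.
It is called \emph{higher} if its order exceeds two.
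It is called \emph{elementary} if
\[
Q=c_1K+c_2\psi_x+C\psi+\varphi(t,x)
\]
with constants $c_1$, $c_2$ and a constant matrix~$C$.
\end{definition}

Lie symmetries have order at most two.
In the parabolic case every elementary symmetry is a Lie symmetry.

\begin{definition}
A \emph{hierarchy} is a sequence $Q_1,Q_2,\dots$ of pairwise commuting symmetries of unbounded orders
that are polynomials with constant coefficients.
It is \emph{nondegenerate} if there are numbers $r_l\to\infty$ such that, for large $|k|$,
every eigenvalue of the symbol of the linear part of $Q_l$ has modulus at least $|k|^{r_l}$.
\end{definition}

Nondegeneracy excludes hierarchies that act only on a part of the system.

\begin{definition}
An \emph{admissible substitution} from $\psi_t=\varepsilon K$ to $\tilde\psi_t=\varepsilon\tilde K$
is a map $\tilde t=t$, $\tilde x=x$, $\tilde\psi=\Phi$, where $\Phi$ is a tuple of differential functions
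with $D_t\Phi=\varepsilon\tilde K[\Phi]$.
Two systems are \emph{equivalent} if there are admissible substitutions in both directions
that are locally inverse to each other.
\end{definition}

\subsection{Main theorems}

A \emph{register machine} has finitely many registers holding nonnegative integers
and finitely many instructions, one of which is initial.
Each instruction has one of three forms:
add one to a given register and go to a given instruction;
subtract one from a given register and go to a given instruction if that register is positive,
and go to another given instruction otherwise; halt.
The \emph{halting set} $H$ consists of those $a\geqslant0$ for which the machine halts
when started with $a$ in the first register and zero in the others.
We use the following classical facts~\cite{Minsky}.
Every recursively enumerable set is the halting set of some machine, so $H$ may be nonrecursive.
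No algorithm decides, given a machine, whether $0\in H$.

\begin{theorem}\label{ThmSym}
From a register machine with halting set $H$ one can compute an even integer $P$ and a family of systems
from~$\mathscr Q$ with coefficients in $\mathbb Q[c]$ such that the following holds for every $c\ne0$,
complex in the Schr\"odinger case and real in the parabolic case.
\begin{enumerate}\itemsep=0ex
\item
If $c$ is a root of unity of order $2^{a+1}m$, where $a\in H$ and $\gcd(m,P)=1$,
then the system has a nondegenerate hierarchy.
\item
For all other $c$, every symmetry of the system is elementary.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmEquiv}
In each of the two cases, from a register machine one can compute two systems from~$\mathscr Q$
with rational coefficients that are equivalent iff $0\in H$.
\end{theorem}

\begin{corollary}\label{CorMain}
Consider any property of systems that follows from the existence of a nondegenerate hierarchy
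and implies the existence of a higher symmetry.
No algorithm decides this property for the Schr\"odinger systems, or for the parabolic systems,
from~$\mathscr Q$ with rational coefficients.
There is a fixed one-parameter class of systems~\eqref{EqSch} in which no algorithm decides it for algebraic values of the parameter.
Equivalence of systems from~$\mathscr Q$ with rational coefficients is also undecidable.
\end{corollary}

\begin{proof}
For the first claim put $c=-1$ in Theorem~\ref{ThmSym}; item~1 then applies iff $0\in H$.
For the second, fix a machine with nonrecursive $H$ and put $c=\exp(2^{-a}\pi i)$.
The third follows from Theorem~\ref{ThmEquiv}.
\end{proof}

\section{Symmetry classification and decidability: known results}\label{SecKnown}

Lie symmetries and point transformations of nonlinear Schr\"odinger equations were classified in~\cite{KP,PKE}.
For generalized symmetries, necessary integrability conditions have produced complete lists
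of integrable equations of several fixed types, including two-component systems of Schr\"odinger type~\cite{MSY}.
Sanders and Wang~\cite{SW1} treated all orders at once for scalar homogeneous polynomial equations of positive weight.
They later classified homogeneous second-order systems with two components~\cite{SW2}.
The survey~\cite{MNW} describes this programme.

The work closest to ours concerns triangular systems $v_t=\p_x^nv$, $w_t=\lambda\p_x^nw+v^2$.
Beukers, Sanders and Wang~\cite{BSW1} proved that an example of Bakirov has only one higher symmetry.
Such systems were then analyzed by number-theoretic methods in~\cite{BSW2,KS}, where roots of unity govern the integrable cases.
Our systems have the same two-level structure.
We also use the symbolic method of these papers, which goes back to Gel'fand and Dikii~\cite{GD}.
Reading divisibility conditions as functional equations on resonance sets is an idea of Zakharov and Schulman~\cite{ZS}.

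Storing registers in prime exponents is the device of Minsky~\cite{Minsky} and Conway~\cite{Conway}.
Berg and Meinardus~\cite{BM} expressed the Collatz iteration by linear functional equations for generating functions.
Section~\ref{SecMachines} combines these two ideas.
The new ingredient is the realization of such equations as the determining equations of second-order evolution systems.

Some other problems on differential equations are known to be undecidable.
Denef and Lipshitz~\cite{DL} proved this for the existence of power series solutions of linear equations in many variables.
Da Costa and Doria~\cite{CD} obtained undecidability results for integrability in classical mechanics,
using expressions for which identical vanishing is already undecidable.
In our setting the input is a finite list of rational numbers.
We know of no earlier undecidability theorem for generalized symmetries or for equivalence of polynomial evolution systems.

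\section{Register machines and functional equations}\label{SecMachines}

Fix a machine with $r$ registers.
Let $2=p_1<\dots<p_r<p_*$ be the first $r+1$ primes and let $P$ be their product.
The first $r$ primes are attached to the registers, and $p_*$ will count the steps.

View the program as a directed graph on the set of instructions, and add an entry edge leading to the initial instruction.
Number the edges $1,\dots,J$, the entry edge being the first.
Attach to the edge $j$ an unknown polynomial $X_j\in z\mathbb C[z]$.
Let $I_\ell$ be the sum of the $X_j$ over the edges entering the instruction~$\ell$.
Put $\Sigma_pX=\sum_{\kappa^p=1}X(z/\kappa)$.
Then $\Sigma_pX=0$ iff no exponent occurring in $X$ is divisible by~$p$.

Let $p$ be the prime of the register addressed by~$\ell$.
If $\ell$ is an addition with outgoing edge $j$, we impose
\begin{equation}\label{EqAdd}
X_j(z)=I_\ell(z^{pp_*}).
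\end{equation}
If $\ell$ is a subtraction with outgoing edges $j$ (positive register) and $j'$ (zero register), we impose
\begin{equation}\label{EqTest}
X_j(z^p)+X_{j'}(z)=I_\ell(z^{p_*}),\qquad \Sigma_pX_{j'}=0.
\end{equation}
Halting instructions give no equations. Finally, we require
\begin{equation}\label{EqInput}
X_1(z/c)+X_1(z)=0,\qquad \Sigma_pX_1=0,\quad p\in\{p_2,\dots,p_r,p_*\}.
\end{equation}

\begin{lemma}\label{LemMachine}
System \eqref{EqAdd}--\eqref{EqInput} has a nonzero solution iff
$c$ is a root of unity of order $2^{a+1}m$ with $a\in H$ and $\gcd(m,P)=1$.
In this case it has a solution with integer coefficients and $X_1=z^{2^am}$.
If the run on the input $a$ takes $s$ steps, every nonzero solution has degree at least~$2^s$.
\end{lemma}

\begin{proof}
Equations \eqref{EqAdd} and \eqref{EqTest} say that a monomial $z^n$ entering $\ell$ leaves it along a uniquely determined edge.
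For an addition it leaves as $z^{npp_*}$.
For a subtraction it leaves along $j$ as $z^{np_*/p}$ if $p\mid n$, and along $j'$ as $z^{np_*}$ otherwise.
The exponent always increases.
Hence these equations have a unique solution in formal power series without constant terms for each $X_1$,
and this solution is linear in~$X_1$.

Suppose that $X_1\ne0$ satisfies~\eqref{EqInput}.
Every exponent $n$ in $X_1$ satisfies $c^n=-1$.
So $c$ has order $2^{a+1}m$ with $m$ odd, and $n$ is an odd multiple of $2^am$.
The other equations in~\eqref{EqInput} give $n=2^am'$ with $\gcd(m',P)=1$, and therefore $\gcd(m,P)=1$.
Conversely, $z^{2^am}$ satisfies~\eqref{EqInput} for such~$c$.

The monomial $z^{2^am'}$ follows the run on the input~$a$.
After $s$ steps, when the registers hold $a_1,\dots,a_r$, its exponent is $m'p_1^{a_1}\cdots p_r^{a_r}p_*^s$.
Different pairs $(m',s)$ give different exponents, so no cancellation occurs.
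The series are thus polynomials iff the run is finite, and the degree bound follows.
\end{proof}

We now put the equations into a uniform shape.
In each of them replace $z$ by $z^2$, add $X_1(z^2)$ to both sides, and fix an order of the terms.
Each side becomes a nonempty ordered sum of terms $X_j(z^p/\kappa)$.
From now on $p\geqslant2$ need not be prime, and $\kappa$ is either a $P$th root of unity or the parameter~$c$.

Let $\Gamma$ be the Galois group of $\mathbb F=\mathbb Q(e^{2\pi i/P})$ over~$\mathbb Q$.
For each $\gamma\in\Gamma$ take a copy of every equation, applying $\gamma$ to the roots of unity and leaving the indeterminate $c$ unchanged.
This only reorders terms, so the solutions do not change.
The copies will serve to make the coefficients rational.

Give every term of this list a new \emph{auxiliary} index~$b$.
Let $b^-$ be the index of the preceding term on the same side, with $b^-=0$ for a first term.
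Put $X_0=0$ and let $X_b$ denote the partial sum ending with the term~$b$.
The system is then equivalent to
\begin{gather}
X_b(z)=X_{b^-}(z)+X_j(z^p/\kappa)\quad\text{for each term $X_j(z^p/\kappa)$, with index $b$},\label{EqSum}\\
X_b=X_{b'}\quad\text{for each equation, with last terms $b$ and $b'$ on its two sides}.\label{EqEqual}
\end{gather}

\section{Cascade systems}\label{SecCascades}

\subsection{General properties}

\begin{definition}
A \emph{cascade} is a system from~$\mathscr Q$ of the form
\[
u^a_t=\varepsilon\mu_au^a_{xx},\qquad w^\tau_t=\varepsilon(M_\tau w^\tau+B_\tau).
\]
The \emph{sources} $u^a$ are scalar and the \emph{sinks} $w^\tau$ are columns.
The $M_\tau$ are linear operators with constant coefficients, and the $B_\tau$ are homogeneous quadratic in $u$ and~$u_x$.
\end{definition}

In the parabolic case we allow $u$ and $w$ to be complex linear coordinates,
i.e., a basis of complex linear forms in the real variables.
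Derivatives with respect to them are defined by the dual basis.
Let $U$ and $W$ be the tuples of all sources and all sinks, supplemented with their conjugates in the Schr\"odinger case.
In both cases we have equations of the form
\[
U^a_t=\alpha_aU^a_{xx},\qquad W_t=\mathcal MW+\mathcal B .
\]
Give $U$ and its derivatives weight one, and $W$ and its derivatives weight two.
Both $D_t$ and $D_x$ preserve this weight.
We call a second-order matrix operator with constant coefficients \emph{regular} if its leading coefficient is invertible.

\begin{lemma}\label{LemInj}
Let $L_0,\dots,L_m$ be regular, $m\geqslant2$, and let $\Theta$ be an $m$-linear differential operator in $D_x$
whose coefficients are differential functions. If
\begin{equation}\label{EqHom}
(D_t\Theta)(\phi_1,\dots,\phi_m)+\sum_{j=1}^m\Theta(\phi_1,\dots,L_j\phi_j,\dots,\phi_m)=L_0\bigl(\Theta(\phi_1,\dots,\phi_m)\bigr),
\end{equation}
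where $D_t$ acts on the coefficients, then $\Theta=0$.
\end{lemma}

\begin{proof}
Let $G_j$ be the leading coefficient of $L_j$.
Let $\theta(\xi_1,\dots,\xi_m)$ be the part of $\Theta$ of highest total order, with $\xi_j$ standing for differentiation of~$\phi_j$.
The highest terms of~\eqref{EqHom} give
\[
\sum_j\xi_j^2\,\theta(\dots,G_j\,\cdot\,,\dots)-(\xi_1+\dots+\xi_m)^2G_0\theta=0.
\]
As a linear map acting on $\theta$, the left-hand side has the eigenvalues
$\sum_j\lambda_j\xi_j^2-\lambda_0(\sum_j\xi_j)^2$, where $\lambda_j$ is an eigenvalue of~$G_j$.
These polynomials are nonzero, since the coefficient of $\xi_1\xi_2$ is $-2\lambda_0$.
Hence $\theta=0$.
\end{proof}

\begin{lemma}\label{LemForm}
Let $\Phi$ be a tuple of differential functions on a cascade such that $D_t\Phi=L\Phi+E$.
Suppose that $L$ is regular and $E$ is a differential polynomial of degree at most two in $U$, with coefficients depending on $(t,x)$.
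Then
\[
\Phi=\varphi+RU+SW+T,
\]
where $R$ and $S$ are linear differential operators, $T$ is a homogeneous quadratic differential polynomial in~$U$,
and $\varphi$ and all coefficients depend only on $(t,x)$.
\end{lemma}

\begin{proof}
Take repeated Fr\'echet derivatives of the equation.
Each derivative of $\Phi$ satisfies~\eqref{EqHom} up to the corresponding derivative of $E$ and terms coming from~$\mathcal B$.
In those terms one or two $U$-arguments are replaced by one $W$-argument.
For $\Phi_{WW}$ there are no extra terms, so $\Phi_{WW}=0$ by Lemma~\ref{LemInj}.
For $\Phi_{UW}$ the extra term contains $\Phi_{WW}$, so $\Phi_{UW}=0$.
For $\Phi_{UUU}$ the extra terms contain $\Phi_{UUW}$ or $\Phi_{UW}$, so $\Phi_{UUU}=0$.
The domain is convex, and the claim follows.
\end{proof}

A quadratic expression $T$ has a symbol $T_{ab}(t,x,\xi,\eta)$ for each pair of sources.
It is obtained by replacing $\p_x^jU^a\,\p_x^lU^b$ with $\xi^j\eta^l$ and symmetrizing if $a=b$.
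In formulas for pairs we write $k=\xi+\eta$, and we put
\[
\omega=\alpha_a\xi^2+\alpha_b\eta^2,\qquad \mathcal N_{ab}=\bigl(\omega-\mathcal M(k)\bigr)^{-1}\mathcal B_{ab}.
\]
For any regular $L$, the matrix $\omega-L(k)$ is invertible over $\mathbb C(\xi,\eta)$ by the eigenvalue computation in Lemma~\ref{LemInj}.

\begin{lemma}\label{LemSymbol}
In Lemma~\ref{LemForm} let $\Phi=SW+T$ and $E$ have weight two. Then
\begin{equation}\label{EqIntertwine}
(\p_t-L)\circ S=S\circ(\p_t-\mathcal M),
\end{equation}
and for each pair for which $E_{ab}$ does not depend on $(t,x)$,
\begin{equation}\label{EqSymbol}
T_{ab}=\bigl(\omega-L(k)\bigr)^{-1}E_{ab}-S(t,x,k)\,\mathcal N_{ab}.
\end{equation}
If $E$ has constant coefficients, these conditions also imply $D_t\Phi=L\Phi+E$.
\end{lemma}

\begin{proof}
The terms containing $W$ give~\eqref{EqIntertwine}.
With $\Omega=e^{kx+\omega t}$, the quadratic terms give
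\[
(\p_t-L)(T_{ab}\Omega)+S(\mathcal B_{ab}\Omega)=E_{ab}\Omega.
\]
We have $\mathcal B_{ab}\Omega=(\p_t-\mathcal M)(\mathcal N_{ab}\Omega)$.
In view of~\eqref{EqIntertwine}, the displayed equation is therefore equivalent to $(\p_t-L)(\Theta\Omega)=0$,
where $\Theta$ is the difference of the two sides of~\eqref{EqSymbol}.
Multiply $\Theta$ by its common denominator, which does not depend on $(t,x)$.
The result is the symbol of a bilinear operator satisfying~\eqref{EqHom}, so $\Theta=0$.
\end{proof}

\subsection{The class associated with a machine}\label{SecConstruction}

For $p\geqslant2$ and $\kappa\ne0$, define an operator $Z$ on columns $w=(w_0,\dots,w_{p-1})^{\sf T}$ by
\[
Zw=\bigl(w_1,\dots,w_{p-1},\,\kappa(\p_xw_0-w_1)\bigr)^{\sf T}.
\]
Let $\be_0,\dots,\be_{p-1}$ be the standard basis and put $\be=\be_{p-1}$.
The symbol $Z(k)=Z_0+kZ_1$ satisfies $Z_1^2=0$ and $Z_1\be=0$. Put
\[
M_{p\kappa}=\p_x^2-2\p_xZ+2Z^2,\qquad
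\beta(y,\tilde y)=2y\tilde y\,Z_0\be-2y_x\tilde y\,\be,\qquad
\bnu(z)=(1,z,\dots,z^{p-1})^{\sf T}.
\]
The operator $M_{p\kappa}$ has order two, and its leading coefficient $1-2Z_1$ is unipotent.
The symbol of $\beta$ is $2(Z(k)-\xi)\be$. Direct computation gives
\begin{equation}\label{EqFactor}
\xi^2+\eta^2-M_{p\kappa}(k)=2\bigl(Z(k)-\xi\bigr)\bigl(\eta-Z(k)\bigr),\qquad
\bigl(\eta-Z(k)\bigr)\bnu(\eta)=(\eta^p-\kappa\xi)\be.
\end{equation}
So if a sink with linear part $M_{p\kappa}$ is driven by $\beta(u^a,u^b)$, where $a\ne b$ and $\mu_a=\mu_b=1$,
its entry in $\mathcal N_{ab}$ is
\begin{equation}\label{EqPole}
\frac{\bnu(\eta)}{\eta^p-\kappa\xi}.
\end{equation}
This pole is the resonance on which the construction rests.

We can now define the cascade.
It has one source $v$ with $\mu_v=3$.
It has a source $u^a$ with $\mu_a=1$ for each $a\in\{0,1,\dots,J\}$ and for each auxiliary index.
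We regard $v$ as one more component of~$u$.
The sinks are listed in Table~1.

\begin{center}\small
Table 1. Sinks of the cascade.\\[1.5ex]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|c|l|}
\hline
Type & Number of sinks & $M_\tau$ & $B_\tau$ & Polar curves $(\xi,\eta)$\\
\hline
1 & one per source & $5\mu_a\p_x^2$ & $(u^a)^2$ & $(2z,-z)$, $(-z,2z)$\\
2 & one & $7\p_x^2$ & $u^0v$ & $(2z,-z)$, $(-\frac12z,\frac32z)$\\
3 & one & $13\p_x^2$ & $u^1v$ & $(\frac52z,-\frac32z)$, $(-z,2z)$\\
4 & one per relation \eqref{EqEqual} & $13\p_x^2$ & $u^bu^{b'}$ & $(3z,-2z)$, $(-2z,3z)$\\
5 & one per relation \eqref{EqSum} & $M_{p\kappa}$ & $\beta(u^0,u^b)+\beta(u^j,u^{b^-})$ & $(z^p/\kappa,z)$\\
\hline
\end{tabular}
\end{center}

Sinks of types 1--4 are scalar, and for them we put $\bnu=1$.
If a pair occurs in $B_\tau$, the $\tau$-entry of its $\mathcal N_{ab}$ is $\bnu(\eta)$ divided by a squarefree polynomial.
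The last column parametrizes the zero set of that polynomial.
The eigenvalues of $G$ lie in $\{1,3,5,7,13,15\}$.

\begin{note}\label{NoteRational}
A linear change of variables puts all coefficients in $\mathbb Q[c]$.
The group $\Gamma$ freely permutes the components attached to auxiliary indices and fixes the others.
Applying $\gamma$ to the coefficients of $K^\alpha$ and renaming the components accordingly gives $K^{\gamma\alpha}$.
Choose a basis $\theta_l$ of $\mathbb F$ over~$\mathbb Q$.
On each free orbit, with representative $\alpha$, make the invertible substitution $\psi^{\gamma\alpha}=\sum_l\gamma(\theta_l)y^l$.
Expand $K^\alpha=\sum_l\theta_l\check K^l$, where the $\check K^l$ have coefficients in $\mathbb Q[c]$.
Then $K^{\gamma\alpha}=\sum_l\gamma(\theta_l)\check K^l$, so $y^l_t=\varepsilon\check K^l$.
The equations for the fixed components become $\Gamma$-invariant, so their coefficients also lie in $\mathbb Q[c]$.
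This is the family of Theorem~\ref{ThmSym}.
We continue to compute in the coordinates $(u,w)$.
\end{note}

\begin{lemma}\label{LemSinks}
Let $\tau$ be a sink from Table~1.
\begin{enumerate}\itemsep=0ex
\item
The first pair of sources in $B_\tau$ occurs in no other sink. We call it the \emph{private pair} of~$\tau$.
\item
If a polynomial matrix $S(k)$ satisfies $S(k)\bnu(\eta)=0$ on a polar curve of $\tau$, then $S=0$.
\item
Let $R$ and $E$ be columns of linear differential operators with coefficients depending on $(t,x)$ such that
$(D_t-\varepsilon M_\tau)(RU^a)=EU^a$.
Suppose that $E$ has order at most one and that, for type~5, its coefficient of $\p_x$ is a multiple of~$\be$.
Then $R=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first pairs in the table are distinct.
A second pair $(j,b^-)$ consists of an edge index and an index that is zero or auxiliary, so it is not among them.

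2. For types 1--4 we have $k=z$ on the curve.
For type~5 and generic $k$, the equation $z+z^p/\kappa=k$ has $p$ distinct roots.
The corresponding vectors $\bnu(z)$ form a basis by the Vandermonde determinant.

3. Suppose that $R\ne0$.
If $\alpha_a$ is not an eigenvalue of the leading coefficient of $\varepsilon M_\tau$,
the left-hand side has order $\mathop{\rm ord}R+2$, a contradiction.
The only other case is type~5 with $\alpha_a=\varepsilon$.
Assign to $k^n\be_j$ the height $pn-j$.
Distinct monomials have distinct heights, all at least $1-p$, and $Z(k)$ raises the top height by exactly one.
The symbol of the left-hand side is
\[
R_t+\varepsilon k^2R-\varepsilon M_{p\kappa}(k+\p_x)R=2\varepsilon kZ(k)R+\cdots,
\]
where the omitted terms raise the height by at most~$p$.
Its top height is thus at least $(1-p)+(p+1)=2$, whereas $E$ has height at most one.
\end{proof}

Items 1 and 2 hold for the conjugate sinks as well.
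Together they show that if $S(k)\mathcal N_{ab}$ is a polynomial for the private pair of $\tau$,
then the columns of $S$ corresponding to $\tau$ vanish.

\section{Classification of symmetries}\label{SecSymmetries}

For later use we solve a slightly more general equation.
Let $K'$ be the tuple whose only nonzero component is $u^1_xv$, in the position of the sink of type~3.
Consider
\begin{equation}\label{EqDet}
D_tQ=\varepsilon(K_*Q+\sigma K'),\qquad \sigma\in\{0,1\}.
\end{equation}
Symmetries correspond to $\sigma=0$. Put $\mu=\diag(\mu_a)$ and $M=\diag(M_\tau)$.

\subsection{General form of solutions}

\begin{lemma}\label{LemReduced}
Every solution of~\eqref{EqDet} has the form $Q=\varphi(t,x)+\hat Q$, where
\[
\hat Q=(Ru,\ SW+T)
\]
is itself a solution.
Here $R_{ab}=0$ if $\mu_a\ne\mu_b$, and the symbol of $R$ is a polynomial in $x$ satisfying
\begin{equation}\label{EqR}
R_t=\varepsilon\mu(2kR_x+R_{xx}).
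\end{equation}
\end{lemma}

\begin{proof}
The source components of $Q$ satisfy Lemma~\ref{LemForm} with $E=0$.
For their part of weight two, \eqref{EqSymbol} shows that all $S\mathcal N_{ab}$ are polynomials.
Hence this part vanishes, and the source components are $\varphi+RU$.

The entry $R_{ab}$ satisfies $\p_tR_{ab}+\alpha_bk^2R_{ab}=\varepsilon\mu_a(k+\p_x)^2R_{ab}$.
Comparing highest powers of $k$ gives $R_{ab}=0$ unless $\alpha_b=\varepsilon\mu_a$.
In particular, no conjugate sources occur, and~\eqref{EqR} holds.
For any solution of~\eqref{EqR}, the coefficient of the highest power of $k$ does not depend on~$x$.
So $R_x$ is a solution of lower degree in $k$, and by induction $R$ is a polynomial in~$x$.

Now apply Lemma~\ref{LemForm} to the sink components, with $E=\varepsilon B_*(\varphi+Ru)+\varepsilon\sigma K'$.
The part of $E$ of weight one is $\varepsilon B_*\varphi$.
It has the form required in item~3 of Lemma~\ref{LemSinks}, so the sink components have no part of weight one.
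Splitting~\eqref{EqDet} by weight shows that $\hat Q$ is a solution.
\end{proof}

\subsection{Solutions with constant coefficients}

For $n\geqslant1$ define
\[
A_n(s)=\frac{(3+s)^n-(3-s)^n}{(1+s)^n-(1-s)^n}
=\frac{\sum_{j\ \rm odd}\binom nj3^{n-j}s^j}{\sum_{j\ \rm odd}\binom njs^j},
\qquad \varrho_n=\frac{A_n(5)}{A_n(7)}.
\]
Then $A_1=1$, $A_2=3$ and $A_n(s)\geqslant1$ for $s>0$.
The difference $A_n(5)-A_n(7)$ is a positive multiple of
\[
\sum_{j<l,\ j,l\ \rm odd}\binom nj\binom nl(3^{n-j}-3^{n-l})(5^j7^l-5^l7^j).
\]
Hence $\varrho_1=\varrho_2=1$ and $\varrho_n>1$ for $n\geqslant3$.
Also $\varrho_n\sim(16/15)^n$ as $n\to\infty$.

\begin{proposition}\label{PropConst}
Let $\hat Q$ be as in Lemma~\ref{LemReduced}, and let $R$ have constant coefficients.
Then $\hat Q$ has constant coefficients and is determined by $R$ and~$\sigma$, and $R=\diag(q_a(\p_x))$.
Write $q_0=\sum f_nz^n$ and $q_v=\sum g_nz^n$.
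For $a\ne v$, let $X_a$ be $q_a-q_0$ with its constant term removed.
Then the $X_a$ satisfy \eqref{EqSum} and \eqref{EqEqual}, and
\begin{equation}\label{EqLink}
g_n=A_n(5)f_n\quad(n\geqslant1),\qquad X_1=-\sigma z+\sum_{n\geqslant3}(\varrho_n-1)f_nz^n.
\end{equation}
Conversely, any polynomials $q_a$ without constant terms that satisfy these conditions come from a solution of~\eqref{EqDet}.
If $\sigma=0$ and all $X_a$ vanish, then $\hat Q$ is elementary and
\begin{equation}\label{EqTrivial}
R=c_1\mu k^2+c_2k+C
\end{equation}
with a constant diagonal matrix~$C$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{LemSymbol} with $L=\varepsilon M$ and $E=\varepsilon(B_*Ru+\sigma K')$.
The right-hand side of~\eqref{EqSymbol} must be a polynomial in $(\xi,\eta)$.

Let $a\ne b$ and $\mu_a=\mu_b=1$.
In the row of the sink driven by $(u^a)^2$, the first term of~\eqref{EqSymbol} is $2R_{ab}(\eta)/(\xi^2+\eta^2-5k^2)$.
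The pair $(a,b)$ can occur only in sinks of types 4 and~5, so $\mathcal N_{ab}$ has no pole along the line $(2z,-z)$.
Therefore $R_{ab}=0$, and $R$ is diagonal.

It follows that in the row of a sink $\tau'$ the first term of~\eqref{EqSymbol} vanishes unless the pair occurs in~$B_{\tau'}$.
Using the private pairs of the other sinks and of the conjugate sinks,
we find that $S$ is block diagonal and does not involve conjugates.
Denote its blocks by~$S_\tau$.
The denominators are squarefree, so~\eqref{EqSymbol} is a polynomial iff
\begin{equation}\label{EqResonance}
S_\tau(t,x,k)\bnu(\eta)=\bigl(q_a(\xi)+q_b(\eta)\bigr)\bnu(\eta)
\end{equation}
on the polar curves, for each pair $(a,b)$ occurring in~$B_\tau$.
For the sink of type~3, $q_1(\xi)$ is to be replaced here by $q_1(\xi)+\sigma\xi$.
By item~2 of Lemma~\ref{LemSinks}, condition~\eqref{EqResonance} determines $S_\tau$ and makes it independent of $(t,x)$.
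Then~\eqref{EqSymbol} determines~$T$.
It remains to find when~\eqref{EqResonance} is solvable.

\emph{Type 1.} Both lines give $S_\tau(z)=q_a(2z)+q_a(-z)$. There is no condition.

\emph{Type 2.} The two lines give the same $S_\tau$ iff
$f_n\bigl(8^n-(-2)^n\bigr)=g_n\bigl(6^n-(-4)^n\bigr)$ for all $n$.
This means $g_n=A_n(5)f_n$ for $n\geqslant1$.

\emph{Type 3.} Write $q_1+\sigma z=\sum h_nz^n$.
In the same way we obtain $g_n=A_n(7)h_n$ for $n\geqslant1$.
Together with type~2, this is~\eqref{EqLink}.

\emph{Type 4.} The condition is $(q_b-q_{b'})(3z)=(q_b-q_{b'})(-2z)$.
It means that $q_b-q_{b'}$ is constant, which is~\eqref{EqEqual}.

\emph{Type 5.} The two pairs must give the same eigenvalue:
\[
h_\tau(z):=q_0(z^p/\kappa)+q_b(z)=q_j(z^p/\kappa)+q_{b^-}(z).
\]
Apart from the constant terms, this is~\eqref{EqSum}.
If it holds, $S_\tau=h_\tau(Z)$ satisfies~\eqref{EqResonance},
because $Z(k)\bnu(z)=z\bnu(z)$ on the polar curve by~\eqref{EqFactor}.

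In all cases $S_\tau$ commutes with $M_\tau$.
Thus~\eqref{EqIntertwine} holds, and Lemma~\ref{LemSymbol} gives the converse statement.

Finally, let $\sigma=0$ and let all $X_a$ vanish.
Then~\eqref{EqLink} gives $f_n=0$ for $n\geqslant3$, and hence~\eqref{EqTrivial}.
After subtracting the symmetry $c_1K+c_2\psi_x$, all $q_a$ are constants.
Then the $S_\tau$ are constant scalars and $T=0$.
\end{proof}

\subsection{Explicit dependence on the independent variables}

\begin{proposition}\label{PropExplicit}
Suppose that system \eqref{EqAdd}--\eqref{EqInput} has no nonzero solution of degree at most~$n$.
Then every symmetry of order at most $n$ is elementary,
and equation~\eqref{EqDet} with $\sigma=1$ has no solution of order at most~$n$.
\end{proposition}

\begin{proof}
Take $\hat Q$ of order at most $n$ as in Lemma~\ref{LemReduced}.
If $R_x=0$, then $R_t=0$ by~\eqref{EqR}, and Proposition~\ref{PropConst} applies.
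By the hypothesis all $X_a$ vanish.
Hence $\sigma=0$ by~\eqref{EqLink}, and $\hat Q$ is elementary.

Suppose that $R_x\ne0$.
The partial derivatives $\p_x\hat Q$ and $\p_t\hat Q$ are symmetries of the same form and of order at most~$n$.
Differentiating in $x$ if necessary, we may assume that $R$ has degree one in~$x$.
Then $R_x$ and $R_t=2\varepsilon\mu kR_x$ have constant coefficients, so both are of the form~\eqref{EqTrivial}.
This forces
\[
R_x=c_2k+c_3\mu^{-1},\qquad R_t=2\varepsilon(c_2\mu k^2+c_3k),\qquad (c_2,c_3)\ne(0,0).
\]
Let $S_\tau$ be the diagonal block of $S$ for a sink driven by sources with $\mu_a=1$.
Proposition~\ref{PropConst} applied to $\p_x\hat Q$ and $\p_t\hat Q$ gives
\[
\p_xS_\tau=c_2k+2c_3,\qquad \p_tS_\tau=2\varepsilon(c_2M_\tau+c_3k).
\]
In symbols, \eqref{EqIntertwine} now reads
$\p_tS_\tau=\varepsilon[M_\tau,S_\tau]+\varepsilon(\p_kM_\tau)\p_xS_\tau$.
Taking traces, we obtain
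\[
2\tr(c_2M_\tau+c_3k)=(c_2k+2c_3)\tr\p_kM_\tau.
\]
For $M_\tau=5k^2$ this gives $c_3=0$.
The term $X_1(z^2)$ provides a sink of type~5 with $p=2$ and $\kappa=1$, for which $\tr M_\tau(0)=2$.
Setting $k=0$ for this sink gives $c_2=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmSym}}

Item~2 follows from Lemma~\ref{LemMachine} and Proposition~\ref{PropExplicit}.

For item~1 put $n_0=2^am$.
Let $(Y_b)$ be the solution of \eqref{EqSum} and \eqref{EqEqual} with $Y_1=z^{n_0}$, given by Lemma~\ref{LemMachine}.
Take $l>1$ with $l\equiv1\pmod{2n_0P}$, and put $n=n_0l$.
Every $\kappa$ in the system satisfies $\kappa^l=\kappa$, so $(Y_b(z^l))$ is also a solution.
By Proposition~\ref{PropConst}, the polynomials
\[
q_v=A_n(5)z^n,\qquad q_b=z^n+(\varrho_n-1)Y_b(z^l)\quad(b\ne v)
\]
define a symmetry with constant coefficients and of order at least~$n$.
The commutator of two such symmetries has the form $\hat Q$ with $R=0$, so it vanishes by uniqueness.
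We thus have a hierarchy.

The eigenvalues of the symbol of the linear part are the $q_b(k)$, the scalars $S_\tau(k)$ of types 1--4,
and the values $h_\tau(z)$ with $z+z^p/\kappa=k$.
None of these polynomials has terms of degree less than~$l$.
For nondegeneracy it is therefore enough to show that they are nonzero for large~$l$.
Each $q_b$ with $b\ne v$, and each $h_\tau$, has the form $V(z^l)+(\varrho_n-1)\tilde V(z^l)$,
where $V\ne0$ and $\tilde V$ do not depend on~$l$.
Since $\varrho_n\to\infty$, it is nonzero for large~$l$.
So are the $S_\tau$ of types 1 and~4, which equal $q_b(2z)+q_b(-z)$ and $q_b(3z)+q_b(-2z)$.
For types 2 and~3, $S_\tau$ is $z^n$ multiplied by the nonzero numbers
\[
2^{-n}\bigl((-1)^n+3^nA_n(5)\bigr)\quad\text{and}\quad \varrho_n\bigl((-1)^n+2^nA_n(7)\bigr).
\]

In the parabolic case necessarily $c=-1$.
The polynomials $Y_1,\dots,Y_J$ have integer coefficients, and $\Gamma$ permutes the partial sums.
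The symmetries thus have the same $\Gamma$-covariance as~$K$.
By Note~\ref{NoteRational} they have rational coefficients in the real variables. \qed

\section{Admissible substitutions}\label{SecSubstitutions}

We now prove Theorem~\ref{ThmEquiv}. Put $c=-1$ and consider the systems
\[
\mathcal T_\sigma\colon\qquad \psi_t=\varepsilon K,\qquad \chi_t=\varepsilon(K_*\chi+\sigma K'),\qquad \sigma=0,1.
\]
They belong to $\mathscr Q$ and have rational coefficients in the variables of Note~\ref{NoteRational}.
Write $\chi=(\dot u,\dot w)$, where the dot is only a label.
Each $\mathcal T_\sigma$ is a cascade with sources $u,\dot u$ and sinks $w,\dot w$.

\begin{lemma}\label{LemProject}
Every admissible substitution from $\mathcal T_\sigma$ to $\mathcal T_{\sigma'}$ is polynomial in the dependent variables and their derivatives.
Its component $\tilde\psi$ does not depend on~$\chi$.
\end{lemma}

\begin{proof}
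If $(u^a,u^b)$ is the private pair of $\tau$, then $(\dot u^a,u^b)$ occurs only in the sink $\dot w^\tau$.
It has the same symbol up to a nonzero constant factor.
Apply Lemmas~\ref{LemForm} and~\ref{LemSymbol} with $E=0$ to the new sources.
The pairs just described show that the columns of $S$ for the dotted sinks vanish.
The private pairs then give the same for the undotted sinks.
So the new sources are affine in the old ones.
By Lemma~\ref{LemForm} the new sinks are polynomial as well.

Suppose that $\tilde u^a$ contains a dotted source $y$ through an operator of order $n$ with leading coefficient $\rho(t,x)\not\equiv0$.
As in Lemma~\ref{LemReduced}, we then have $y_t=\varepsilon\mu_ay_{xx}$.
In the equation for the new sink driven by $(\tilde u^a)^2$, collect the terms quadratic in~$y$.
The pair $(y,y)$ occurs in no old sink, so the terms of highest total order give
\[
\mu_a(\xi^2+\eta^2-5k^2)\,\theta(t,x,\xi,\eta)=\rho^2\xi^n\eta^n
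\]
with $\theta$ polynomial in $(\xi,\eta)$.
This fails at $(\xi,\eta)=(2,-1)$. Hence $\tilde u$ contains no dotted variables.

The equation for $\tilde w$ is that of Lemma~\ref{LemForm} with $E=\varepsilon B[\tilde u]$, and this $E$ contains no dotted variables.
By item~3 of Lemma~\ref{LemSinks}, $\tilde w$ has no dotted terms of weight one.
For pairs containing a dotted source, \eqref{EqSymbol} gives $T_{ab}=-S\mathcal N_{ab}$.
It follows as before that the columns of $S$ for the dotted sinks vanish, and then so do these~$T_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEquiv}]
Let $0\in H$, and let $(Y_b)$ be the solution with $Y_1=z$.
Apply Proposition~\ref{PropConst} with $\sigma=1$, $q_v=0$ and $q_b=-Y_b$ for $b\ne v$.
It gives a solution $Q$ of~\eqref{EqDet}, which has rational coefficients by $\Gamma$-covariance.
The substitution $(\psi,\chi)\mapsto(\psi,\chi+Q)$ maps $\mathcal T_0$ to $\mathcal T_1$, and its inverse is $(\psi,\chi)\mapsto(\psi,\chi-Q)$.

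Conversely, let an equivalence from $\mathcal T_0$ to $\mathcal T_1$ be given.
By Lemma~\ref{LemProject} it and its inverse are polynomial.
They are therefore defined and mutually inverse for all values of the jet variables, over some open set of $(t,x)$.
The same lemma shows that $\tilde\psi=\Psi[\psi]$, where $\Psi$ is an invertible substitution from $\psi_t=\varepsilon K$ to itself.
The constraint $\chi=0$ is compatible with $\mathcal T_0$.
Substitute $\chi=0$ and $\psi=\Psi^{-1}[\tilde\psi]$ into $\tilde\chi$.
The result is a differential function of $\tilde\psi$ satisfying~\eqref{EqDet} with $\sigma=1$.
Proposition~\ref{PropExplicit} and Lemma~\ref{LemMachine} now give $0\in H$.
\end{proof}

\section{Applications}\label{SecApplications}

In practice, integrability is tested by searching for symmetries up to some order
or by checking a sequence of necessary conditions.
Neither procedure can be made complete.

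\begin{corollary}
For systems from $\mathscr Q$ with rational coefficients that have a higher symmetry,
no computable function on such coefficient lists, defined for all of them, bounds the least order of a higher symmetry.
There is also no computable sequence of decidable conditions that hold simultaneously iff the system has a hierarchy.
\end{corollary}

\begin{proof}
Put $c=-1$ in Theorem~\ref{ThmSym}.
By Proposition~\ref{PropExplicit} and Lemma~\ref{LemMachine},
a higher symmetry of order $n$ forces the machine to halt on the input $0$ within $\log_2n$ steps.
A computable bound would thus decide halting.
Given a sequence of conditions as described, we could check them in parallel with running the machine.
Either the machine would halt or a condition would fail, and this would again decide halting.
\end{proof}

We call a local conservation law \emph{higher} if the variational derivative of its density has order greater than two.

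\begin{corollary}
From a register machine one can compute a real second-order Hamiltonian system,
with the canonical Poisson structure and a cubic Hamiltonian density with rational coefficients, such that the following holds.
If $0\in H$, the system has infinitely many local conservation laws in involution, of unbounded orders.
If $0\notin H$, it has no higher conservation law.
\end{corollary}

\begin{proof}
Take the parabolic system with $c=-1$ and the Hamiltonian density $\pi\cdot K$. The equations are
\[
\psi_t=K,\qquad \pi_t=-K_*^\dagger\pi,
\]
where $\dagger$ denotes the formal adjoint.
For every symmetry $Q$ of the first equation, the density $\pi\cdot Q$ is conserved.
Poisson brackets of such densities correspond to commutators of symmetries.
This proves the first claim.

Conversely, let $\rho$ be a conserved density.
Its Hamiltonian vector field is a symmetry~\cite[Chapter~7]{Olver}, so $Q=\delta\rho/\delta\pi$ satisfies $D_tQ=K_*Q$.
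The leading coefficient $\theta$ of the Fr\'echet derivative $Q_\pi$ then satisfies $\theta G^{\sf T}+G\theta=0$.
The eigenvalues of $G$ are positive, so $Q_\pi=0$.
Thus $Q$ is a symmetry of $\psi_t=K$.

The conserved density $\rho-\pi\cdot Q$ has zero variational derivative with respect to~$\pi$.
Its variational derivative $\lambda$ with respect to $\psi$ is therefore independent of $\pi$, and it satisfies $D_t\lambda=-K_*^\dagger\lambda$.
Each quadratic term of $K$ contains at most one differentiation.
Hence the operator $D_t\lambda_*+\lambda_*K_*+K_*^\dagger\lambda_*$ has order at most one.
The same eigenvalue argument gives $\lambda_*=0$, so $\lambda=\lambda(t,x)$.
If $0\notin H$, then $Q$ is elementary, and the variational derivative $(Q_*^\dagger\pi+\lambda,\,Q)$ of $\rho$ has order at most two.
\end{proof}

\begin{example}
Take for $H$ the set of primes.
We obtain a one-parameter class of systems~\eqref{EqSch} whose member with $c=\exp(2^{-a}\pi i)$ has a higher symmetry iff $a$ is prime.
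In the same way, any recursively enumerable set occurs as part of the answer to a symmetry classification problem with one constant arbitrary element.
\end{example}

\begin{example}
Take a machine that searches for a contradiction in ZFC, and put $c=-1$.
If ZFC is consistent, the resulting quadratic parabolic system has only Lie symmetries.
By G\"odel's second incompleteness theorem, this fact then cannot be proved in ZFC.
\end{example}

\section{Conclusion}

Once symmetries and transformations may involve derivatives of any order,
both classification problems of~\cite{PKE} become undecidable.
Two independent variables, second order, constant coefficients and quadratic nonlinearities suffice.
The alternative in Theorem~\ref{ThmSym} makes this conclusion independent of whether integrability
is defined by one higher symmetry or by a nondegenerate hierarchy.

The results have the following limits.
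Our systems have many components and are triangular, so they can be solved by integrating linear equations in succession;
what is undecidable is the existence of local symmetries, substitutions and conservation laws.
The matrix $G$ is not diagonalizable, which is what makes the resonance~\eqref{EqPole} possible at second order.
The substitutions in Theorem~\ref{ThmEquiv} leave $t$ and $x$ unchanged.
We do not know whether symmetry integrability is decidable for second-order systems with diagonal~$G$,
or what the least number of components is for which it becomes undecidable.

\end{document}
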